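\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ass}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\title{On the value-distribution of short Dirichlet polynomials with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We compare character sums, zeta sums and sums of Hecke eigenvalues with their random multiplicative models. We show that every such sum with bounded coefficients has asymptotically the same value-distribution as its model, provided that its length is smaller than every fixed power of the conductor. No multiplicativity and no bound for high moments is required. For arbitrary coefficients the same holds in a slightly shorter range.
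\end{abstract}

\section{Introduction and statement of the results.}

Let $Q$ be a large number, and let $(\Omega,m)=\prod_{p\le Q}(\Omega_p,m_p)$ be a product of probability spaces indexed by primes. We write $x=(x_p)$ for its points and $\E$ for integration with respect to $m$. We consider three models. In each of them we define a multiplicative function $X(n)$ on the integers composed of primes $p\le Q$, and a finite-dimensional space $\cH(Y)$ of functions on $\Omega$ for $Y\ge1$.

\begin{itemize}
\item[(I)] \emph{The Steinhaus model.} Here $\Omega_p$ is the unit circle with Haar measure, and $X(p^\nu)=x_p^\nu$. The space $\cH(Y)$ is spanned by the $X(a)\overline{X(b)}$ with $ab\le Y$.
\item[(II)] \emph{The Sato--Tate model.} Here $\Omega_p=[-2,2]$ with the measure $(2\pi)^{-1}\sqrt{4-x^2}\,dx$, and $X(p^\nu)=U_\nu(x_p)$, where $\sum_{\nu\ge0}U_\nu(x)t^\nu=(1-xt+t^2)^{-1}$. The space $\cH(Y)$ is spanned by the $X(n)$ with $n\le Y$.
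\item[(III)] \emph{The quadratic model} of \cite{gs}. Here $\Omega_p=\{0,1,-1\}$, with mass $1/(p+1)$ at $0$ and equal masses at $\pm1$, and $X(p^\nu)=x_p^\nu$. The space $\cH(Y)$ is spanned by the functions which depend only on $(x_p)_{p\mid r}$ for some $r\le Y$.
\end{itemize}

By a \emph{family} we mean a probability measure $\mu$ on $\Omega$, and $\E_\mu$ denotes the corresponding average. We use only the following orthogonality property.

\begin{ass}\label{orth}
For every $F\in\cH(Q)$ we have $|\E_\mu F-\E F|\le Q^{-1}\E|F|$.
\end{ass}

\begin{prop}\label{families}
Assumption~\ref{orth} holds in each of the following cases, when $q$, $T$, $k$ or $Z$ is large.
\begin{itemize}
\item Model {\rm(I)}, $Q=q-1$ and $x_p=\chi(p)$, where $\chi$ runs over the Dirichlet characters modulo a prime $q$.
\item Model {\rm(I)}, $Q=T^{1/5}$ and $x_p=p^{-it}$, where $t$ runs over any interval of length $T$.
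\item Model {\rm(II)}, $Q=k$ and $x_p=\lambda_f(p)$, where $f$ runs over the Hecke eigen cusp forms of even weight $k$ and level $1$, with harmonic weights of total mass $1$.
\item Model {\rm(III)}, $Q=Z^{1/13}$ and $x_p=\chi_D(p)$, where $D$ runs over the fundamental discriminants with $|D|\le Z$.
\end{itemize}
\end{prop}

Our object is the Dirichlet polynomial
\[
P=\sum_{n\le N}a_nX(n),\qquad a_n\in\mathbb{C},\quad N\ge16 .
\]
In model (III) we always suppose that $a_n=0$ unless $n$ is square-free. On the four families above, $P$ becomes $\sum a_n\chi(n)$, $\sum a_nn^{-it}$, $\sum a_n\lambda_f(n)$ and $\sum a_n\chi_D(n)$.

If $N=Q^{o(1)}$, the moments of $P$ of any fixed order can be computed in the model. The transference problem asks whether the \emph{distribution} of $P$ can be computed there as well. The method of moments does not answer it, because the moments need not stay bounded. For instance, in model (I) the $2j$-th absolute moment of $N^{-1/2}\sum_{n\le N}X(n)$ has order $(\log N)^{(j-1)^2}$ (see \cite{hnr}, \cite{hl}).

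Write $\|a\|_\infty=\max|a_n|$ and $\|a\|_2^2=\sum|a_n|^2$, and define $\eta\ge0$ by
\begin{equation}\label{eta}
\eta^2=\frac{\log N}{\log Q}\,
\min\Big\{N\|a\|_\infty^2,\ (\log\log N)^2\|a\|_2^2\Big\}.
\end{equation}

\begin{thm}\label{main}
Let $\mu$ be a family satisfying Assumption~\ref{orth} in one of the three models, and let $16\le N\le Q^{1/4}$. Then for all coefficients $a_n$ and all $\xi\in\mathbb{C}$ we have
\begin{equation}\label{main1}
\E_\mu\, e^{i\Re(\xi P)}=\E\, e^{i\Re(\xi P)}+O\big(|\xi|^2\eta^2+Q^{-1}\big)
\end{equation}
with an absolute implied constant. Moreover, for $0<\gamma<2$,
\begin{equation}\label{main2}
\E_\mu|P|^\gamma=\E|P|^\gamma+O_\gamma(\eta^\gamma).
\end{equation}
\end{thm}

For bounded coefficients this solves the transference problem in the whole range $N=Q^{o(1)}$.

\begin{cor}\label{transfer}
Let $Q\to\infty$, and let $\mu$ and $P$ vary with $Q$, subject to Assumption~\ref{orth}. Suppose that either
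\begin{itemize}
\item[\rm(a)] $\|a\|_\infty\ll N^{-1/2}$ and $\log N=o(\log Q)$, or
\item[\rm(b)] $\|a\|_2\ll1$ and $(\log N)(\log\log N)^2=o(\log Q)$.
\end{itemize}
Then $\E_\mu\Psi(P)-\E\Psi(P)\to0$ for every bounded continuous $\Psi:\mathbb{C}\to\mathbb{C}$.
\end{cor}

In these ranges, therefore, limit theorems for random multiplicative functions become theorems about arithmetic families. We give three examples. Write $e(u)=e^{2\pi iu}$.

\begin{cor}\label{clt}
Let $\chi$ be a uniformly chosen Dirichlet character modulo a prime $q$, and let $L\to\infty$. Each of the following tends in distribution to the standard complex Gaussian.
\begin{itemize}
\item[\rm(i)] $L^{-1/2}\sum_{n\le L}\chi(n)e(n\theta)$, if $L=q^{o(1)}$. Here $\theta$ is a fixed real number with $\operatorname{dist}(n\theta,\mathbb{Z})\gg\exp(-n^{1/50})$ for $n\ge1$.
\item[\rm(ii)] $H^{-1/2}\sum_{L<n\le L+H}\chi(n)$, if $H\to\infty$, $H\le L/(\log L)^{2\log2-1+\varepsilon}$ for a fixed $\varepsilon>0$, and $(\log L)(\log\log L)^2=o(\log q)$.
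\item[\rm(iii)] $\pi(L)^{-1/2}\sum_{p\le L}\chi(p+1)$, if $(\log L)(\log\log L)^2=o(\log q)$.
\end{itemize}
The same holds with $T$ in place of $q$ and $n^{-it}$, $T\le t\le2T$, in place of $\chi(n)$.
\end{cor}

\begin{rem}\label{sharp}
Under Assumption~\ref{orth} alone, the range in Corollary~\ref{transfer}\,(a) cannot be enlarged to $N=Q^c$ for any fixed $0<c<1$. An example is given at the end of Section 2.
\end{rem}

The comparison of a Dirichlet series with a function of independent variables attached to the primes goes back to Bohr and Jessen \cite{bj}. For logarithms of $L$-functions it is now known with great uniformity; see for example Granville and Soundararajan \cite{gs}. In those problems the model is a sum of independent terms. A general $P$ is instead a polynomial of unbounded degree. If $\|a\|_2=1$, Taylor expansion of $e^{i\Re P}$ together with the bound $|P|\le\sqrt N$ gives the comparison for $N\le(\log Q)^{2-\varepsilon}$. We know of no earlier result for general coefficients, even bounded ones, that goes beyond a power of $\log Q$.

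More is known for special coefficients. Harper determined the order of the low moments of $\sum_{n\le N}X(n)$ in \cite{h1}, and in \cite{h2} he carried the upper bound over to character sums and zeta sums. For Hecke eigenvalues see Xu and Zheng \cite{xz} and Hamdan, Leung and Wong \cite{hlw}. Harper's argument reaches much longer sums than ours, but it depends on the multiplicativity of the coefficients. Wang and Xu \cite{wx} found the order of magnitude of the first moment of a smoothed form of the sum in Corollary~\ref{clt}\,(i). The Gaussian laws for the three model sums are due to Soundararajan and Xu \cite{sx}. Their proof uses a martingale, which is not available in the family.

A parallel question, for polynomials of fixed degree in variables with limited independence, was studied by Diakonikolas, Kane and Nelson \cite{dkn} and by Kane \cite{kane}. The independence required in \cite{kane} grows doubly exponentially with the degree, which is too fast for our purpose.

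We prove Theorem~\ref{main} by constructing, in the model, an approximate inverse of $\Re P-u-i$ $(u\in\mathbb{R})$ which lies in $\cH(Q^{1/4})$. The mean square of the error is the average of an element of $\cH(Q)$, so the same function is an approximate inverse on the family. This is a quantitative form, in many variables, of the classical criterion for a moment problem to be determinate (see \cite{ak}). The construction borrows three known ideas. One is to control a polynomial by the norms of all its higher derivatives, as in \cite{ost} and \cite{km}. Another is to write spectral multipliers through the wave equation \cite{cgt}. The third is to estimate the evolution in a slowly varying weight, as in Davies \cite{dav}.

The paper is arranged as follows. Section 2 contains the proofs of Proposition~\ref{families} and of the corollaries. In Section 3 we build the weight function from the von Mangoldt function. In Section 4 we state the key lemma (Lemma~\ref{keylemma}) and derive a bound for characteristic functions from it. Section 5 gives a weighted approximation theorem, from which the key lemma follows in Section 6. Theorem~\ref{main} is proved in Section 7.

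\begin{rem}
We do not know whether the factor $(\log\log N)^2$ in \eqref{eta} is necessary. For unbounded coefficients our result falls short of the range $N=Q^{o(1)}$ by this factor. Note also that the errors in Theorem~\ref{main} are measured against the size of the coefficients. If $P$ is typically much smaller than $\|a\|_2$, a correspondingly larger $Q$ is needed to see its distribution at its own scale.
\end{rem}

\section{Preparations.}

Implied constants are absolute unless indicated. In each model $\cH(Y)$ is closed under complex conjugation, and
\begin{equation}\label{product}
\cH(Y_1)\,\cH(Y_2)\subset\cH(Y_1Y_2).
\end{equation}
We call the elements of $\bigcup_Y\cH(Y)$ \emph{polynomials}. The $X(n)$ are orthonormal in (I) and (II). In (III) they are orthogonal for square-free $n$, with norm at most $1$. Hence
\begin{equation}\label{parseval}
P\in\cH(N),\qquad \E|P|^2\le\|a\|_2^2 .
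\end{equation}

\begin{proof}[Proof of Proposition~\ref{families}]
In model (I), any $F\in\cH(Q)$ is a combination of at most $Q^2$ functions $X(a)\overline{X(b)}$ with $(a,b)=1$ and $ab\le Q$. Its coefficients are at most $\E|F|$ in modulus. Let $a\ne b$. The average of $\chi(a)\overline{\chi(b)}$ is $0$, because $a,b<q$. The average of $(a/b)^{-it}$ is at most $2Q/T$ in modulus. This proves the first two cases.

In the third case $x_p\in[-2,2]$ by Deligne's theorem, and $X(n)=\lambda_f(n)$ by the Hecke relations. Petersson's formula gives $\E_\mu X(n)=O(e^{-k})$ for $1<n\le k^2/10^4$ (see \cite[Lemma 2.1]{rs}). Since $|X(n)|\le n$, the coefficients of $F\in\cH(Q)$ are at most $Q\,\E|F|$. The total error is $O(Q^2e^{-k}\E|F|)$, which suffices.

In the last case let $r\le Q$ be square-free. Prescribing $(\chi_D(p))_{p\mid r}$ restricts $D$ to a union of classes modulo $8r$. The square-free integers up to $Z$ in any residue class are counted with error $O(\sqrt Z)$. So the proportion of such $D$ equals its limit up to $O(rZ^{-1/2})$. The limit is the probability given by the model (see \cite[Section 1]{gs}), and it is at least $r^{-2}$. Thus
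\[
|\E_\mu G-\E G|\ll r^3Z^{-1/2}\E|G|
\]
whenever $G$ depends only on $(x_p)_{p\mid r}$. Let $\E_p$ denote integration in $x_p$. Any $F\in\cH(Q)$ is the sum, over square-free $r\le Q$, of the functions
\[
G=\prod_{p\mid r}(1-\E_p)\prod_{p\nmid r}\E_pF,
\]
and each of them satisfies $\E|G|\le r\,\E|F|$. The total error is $O(Q^5Z^{-1/2}\E|F|)$, which again suffices.
\end{proof}

The next lemma removes the error in Assumption~\ref{orth}.

\begin{lem}\label{exact}
Under Assumption~\ref{orth} there are a probability measure $\mu_0$ and a real function $h$ with $|h|\le Q^{-1}$ such that
\begin{equation}\label{exact1}
\E_{\mu_0}F=\E F\qquad(F\in\cH(Q))
\end{equation}
and
\begin{equation}\label{exact2}
\mu-m=(1+Q^{-1})(\mu_0-m)+h\,m .
\end{equation}
\end{lem}

\begin{proof}
Apply the Hahn--Banach theorem to the real functions in $\cH(Q)\subset L^1(m)$. It gives a real $h$ with $|h|\le Q^{-1}$ and $\E_\mu F-\E F=\E(hF)$ on $\cH(Q)$. Taking $F=1$ we find $\E h=0$. The measure $\mu_0=(1+Q^{-1})^{-1}\big(\mu+(Q^{-1}-h)m\big)$ has the required properties.
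\end{proof}

We now deduce the corollaries from Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{transfer}]
In both cases $\eta\to0$. Since $|P|^2\in\cH(N^2)$, Assumption~\ref{orth} and \eqref{parseval} show that $\E|P|^2$ and $\E_\mu|P|^2$ are bounded. So every sequence of values of $Q$ has a subsequence along which both laws of $P$ converge weakly. By \eqref{main1} the two limits have the same characteristic function, and hence coincide.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{clt}]
Soundararajan and Xu \cite{sx} proved that, under the stated conditions on $\theta$ and $H$, each of the three sums tends to the standard complex Gaussian when $\chi$ is replaced by the function $X$ of model (I). Apply Proposition~\ref{families}, together with Corollary~\ref{transfer}\,(a) for (i) and Corollary~\ref{transfer}\,(b) for (ii) and (iii).
\end{proof}

Finally we justify Remark~\ref{sharp}. Take model (I) and $N=Q^c$. Put $a_n=\pm N^{-1/2}$ if $n\le N$ has a prime factor exceeding $\sqrt N$, and $a_n=0$ otherwise. These $n$ have positive density. Averaging over the signs and using the Paley--Zygmund inequality, we can choose the signs so that $\E\min(1,|P|)\gg1$.

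Fix an integer $l>2/c$, and rotate all $x_p$ with $p>\sqrt N$ through the same angle $\varphi$. Then $P$ is multiplied by $e^{i\varphi}$, while every element of $\cH(Q)$ becomes a trigonometric polynomial in $\varphi$ of degree less than $l$. Hence $\cos(l\arg P)$ is orthogonal to $\cH(Q)$, and $\mu=(1+\cos(l\arg P))\,m$ satisfies Assumption~\ref{orth}. But for $\Psi(w)=\min(1,|w|)\cos(l\arg w)$ we have
\[
\E_\mu\Psi(P)-\E\Psi(P)=\tfrac12\,\E\min(1,|P|)\gg1 .
\]

\section{The weight function $M$.}

We first realize the spaces $\cH(Y)$ as spectral subspaces. Define an operator $A_p$ on polynomials in the variable $x_p$, and a symmetric kernel $\kappa$ on $\Omega_p\times\Omega_p$, by
\[
\begin{array}{lll}
\text{(I)} & A_px_p^\nu=|\nu|x_p^\nu\quad(\nu\in\mathbb{Z}), & \kappa(x_p,y_p)=|x_p-y_p|^{-2},\\[2pt]
\text{(II)} & A_pU_\nu=\nu U_\nu\quad(\nu\ge0), & \kappa(x_p,y_p)=|x_p-y_p|^{-2},\\[2pt]
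\text{(III)} & A_p=1-\E_p, & \kappa(x_p,y_p)=1/2 .
\end{array}
\]
Put $A=\sum_{p\le Q}(\log p)A_p$. Then $\cH(Y)$ is the sum of the eigenspaces of $A$ with eigenvalues in $[0,\log Y]$.

For $x\in\Omega$ let $J(x,dy)$ be the measure given by
\[
\int\phi(y)\,J(x,dy)=\sum_{p\le Q}(\log p)\int_{\Omega_p}\phi(x^{p,w})\,\kappa(x_p,w)\,dm_p(w),
\]
where $x^{p,w}$ is the point $x$ with $x_p$ replaced by $w$. The symbol $\iint$ always denotes integration with respect to $J(x,dy)\,dm(x)$. This measure is symmetric in $x$ and $y$. For a function $F$ with values in a finite-dimensional Hilbert space we write
\[
\Gamma(F)(x)=\int|F(x)-F(y)|^2J(x,dy).
\]
For $r\ge1$ put
\[
P_r=\sum_{n\le N/r}a_{rn}X(n),
\]
so that $(P_r)_d=P_{rd}$. Let $\Lambda$ be the von Mangoldt function.

\begin{prop}\label{form}
For all polynomials $F$ and $G$ we have
\begin{equation}\label{dirichlet}
\E\big(\overline{G}\,AF\big)=\iint\big(F(x)-F(y)\big)\overline{\big(G(x)-G(y)\big)} .
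\end{equation}
Moreover, at every point of $\Omega$,
\begin{equation}\label{gradient}
\Gamma(P)\le\sum_{d}\Lambda(d)\,|P_d|^2 .
\end{equation}
\end{prop}

\begin{proof}
It is enough to treat one prime $p$ at a time. We write $x,y$ for $x_p,y_p$. Let $\phi_\nu(x)=x^\nu$ in (I) and $\phi_\nu=U_\nu$ in (II). For $\nu\ge0$ we have
\begin{equation}\label{quotient}
\frac{\phi_\nu(x)-\phi_\nu(y)}{x-y}=\sum_{j=1}^{\nu}\phi_{\nu-j}(x)\,\phi_{j-1}(y).
\end{equation}
In (II) this follows by subtracting the generating functions at $x$ and $y$. In (I) we also have
\[
\frac{x^{-\nu}-y^{-\nu}}{x-y}=-\sum_{j=1}^{\nu}x^{j-\nu-1}y^{-j}.
\]
So the difference quotients of the eigenfunctions are orthogonal in $L^2(m_p\times m_p)$, and the squared norm of each is the eigenvalue. This is \eqref{dirichlet}. In (III), formula \eqref{dirichlet} is the usual expression for a covariance.

Next, \eqref{quotient} shows that the difference quotient of $P$ in the variable $x_p$ is $\sum_{j\ge1}\phi_{j-1}(y)P_{p^j}$. Its mean square over $y$ is $\sum_j|P_{p^j}|^2$. This gives \eqref{gradient}, with equality, in (I) and (II). In (III) the difference of $P$ is $(x-y)P_p$, since the coefficients are supported on square-free integers. It remains to note that $\frac12\int|x-y|^2dm_p(y)\le1$.
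\end{proof}

Now fix $u\in\mathbb{R}$, $\lambda>0$ and $0<\beta\le1/2$, and put
\[
\Phi=\Re P-u-i .
\]
Let $\Lambda^{*j}$ be the $j$-fold Dirichlet convolution of $\Lambda$. We define the vectors
\[
G_0=\Phi,\qquad G_j=\Big(\sqrt{\Lambda^{*j}(r)}\,P_r\Big)_{r\le N}\quad(j\ge1).
\]
They vanish when $2^j>N$. Applying \eqref{gradient} to each $P_r$, and using $\Gamma(\Phi)\le\Gamma(P)$, we get
\begin{equation}\label{chain}
\Gamma(G_j)\le|G_{j+1}|^2\qquad(j\ge0).
\end{equation}
For an integer $l\ge1$ put
\[
c_{j,l}=\lambda^{-j}\prod_{\nu=1}^{j}\max(\nu,l)^\beta,\qquad
V_l=(c_{j,l}G_j)_{j\ge0},\qquad M_l=|V_l| .
\]
Our weight function is $M=M_1$. We have $M^2=|\Phi|^2+R^2$, where
\begin{equation}\label{R}
R^2=\sum_{j\ge1}\frac{(j!)^{2\beta}}{\lambda^{2j}}\sum_{r\le N}\Lambda^{*j}(r)|P_r|^2 .
\end{equation}
Note that $R$ does not depend on $u$.

\begin{prop}\label{weight}
Each $M_l^2$ is a polynomial, and the following hold on $\Omega$.
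\begin{itemize}
\item[\rm(a)] $1\le M\le M_l\le e^{l}M$.
\item[\rm(b)] $\Gamma(V_1)\le\lambda^2R^2$.
\item[\rm(c)] $\Gamma(M_l)\le(\lambda l^{-\beta})^2M_l^2$.
\end{itemize}
\end{prop}

\begin{proof}
The first assertion is clear from \eqref{product}. Part (a) follows from $|\Phi|\ge1$ and $1\le c_{j,l}/c_{j,1}\le(l^l/l!)^\beta\le e^l$. Since $c_{j,l}\le\lambda l^{-\beta}c_{j+1,l}$, inequality \eqref{chain} gives
\[
\Gamma(V_l)\le\sum_{j\ge0}c_{j,l}^2|G_{j+1}|^2
\le(\lambda l^{-\beta})^2\big(M_l^2-|\Phi|^2\big).
\]
The case $l=1$ is (b). Part (c) follows because $\Gamma(M_l)\le\Gamma(V_l)$ by the triangle inequality.
\end{proof}

\section{The key lemma.}

With $\lambda$ and $\beta$ as above, we put from now on
\begin{equation}\label{Y}
Y=\exp\big((66\lambda/\beta)^2\big).
\end{equation}
The following statement concerns the model only.

\begin{lem}\label{keylemma}
For every $u\in\mathbb{R}$ there is a polynomial $B\in\cH(Y)$ such that
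\[
\E\,|1-\Phi B|^2\ll\E\,\frac{R^2}{(\Re P-u)^2+1}.
\]
\end{lem}

Its proof occupies Sections 5 and 6. Here we show how it acts on a family.

\begin{lem}\label{char}
Suppose that $(NY)^2\le Q$, and that the probability measure $\mu_0$ satisfies \eqref{exact1}. Then
\[
\big|\E_{\mu_0}e^{i\Re P}-\E\,e^{i\Re P}\big|\ll\E R^2 .
\]
\end{lem}

\begin{proof}
Take $B$ from Lemma~\ref{keylemma} and put $\rho=1-\Phi B\in\cH(NY)$. Using $1/\Phi=B+\rho/\Phi$ twice, we have
\[
\frac1\Phi=B+B\rho+\frac{\rho^2}{\Phi}.
\]
By \eqref{product}, both $B+B\rho$ and $|\rho|^2$ belong to $\cH(Q)$. So each of them has the same average under $\mu_0$ as under $m$. Since $|\Phi|\ge1$, the quantity $\Delta(u)=\E_{\mu_0}\Phi^{-1}-\E\,\Phi^{-1}$ satisfies
\[
|\Delta(u)|\le2\,\E|\rho|^2\ll\E\,\frac{R^2}{(\Re P-u)^2+1}.
\]
Integration over $u$ gives $\int_{\mathbb{R}}|\Delta(u)|\,du\ll\E R^2$. For real $s$ we have
\[
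\int_{\mathbb{R}}e^{iu}\,\Im\frac{1}{s-u-i}\,du
=\int_{\mathbb{R}}\frac{e^{iu}\,du}{(s-u)^2+1}=\frac{\pi}{e}\,e^{is}.
\]
Therefore, by Fubini's theorem,
\[
\E_{\mu_0}e^{i\Re P}-\E\,e^{i\Re P}=\frac e\pi\int_{\mathbb{R}}e^{iu}\,\Im\Delta(u)\,du\ll\E R^2 .\qedhere
\]
\end{proof}

\section{The approximation by elements of $\cH(Y)$.}

We write $\|\cdot\|$ for the norm of $L^2(m)$. For a positive function $W$ on $\Omega$ we define the weighted energy
\[
\cE_W(g)=\iint\max\big(W(x),W(y)\big)^2\,|g(x)-g(y)|^2 .
\]
The goal of this section is the following inequality of Jackson's type. Its constant does not depend on the number of primes.

\begin{lem}\label{jackson}
For every polynomial $g$ there is a $B\in\cH(Y)$ with
\[
\|M(g-B)\|^2\ll\lambda^{-2}\cE_M(g).
\]
\end{lem}

\begin{proof}
Put $v(t)=\cos(t\sqrt A)\,g$. This curve stays in a finite-dimensional space of polynomials, and
\[
v''=-Av,\qquad v(0)=g,\qquad v'(0)=0 .
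\]

\emph{Step 1: an energy inequality.} Let $W=M_l$ and $s=\lambda l^{-\beta}$. Write $W_*=\max(W(x),W(y))$ and $w=v'(t)$, and consider
\[
I(t)=\|Ww\|^2+\cE_W(v(t)).
\]
Since $W^2w$ is a polynomial, \eqref{dirichlet} gives
\[
\frac{d}{dt}\|Ww\|^2=-2\Re\iint\big(v(x)-v(y)\big)\overline{\big(W(x)^2w(x)-W(y)^2w(y)\big)} .
\]
Also
\[
\frac{d}{dt}\cE_W(v)=2\Re\iint W_*^2\big(v(x)-v(y)\big)\overline{\big(w(x)-w(y)\big)} .
\]
We add these and use the symmetry between $x$ and $y$. This gives
\[
I'(t)=4\Re\iint\big(W_*^2-W(x)^2\big)\,\overline{w(x)}\,\big(v(x)-v(y)\big),
\]
where the integral converges absolutely by the next estimate. We have
\[
0\le W_*^2-W(x)^2\le2W_*\,|W(x)-W(y)| .
\]
Hence the Cauchy--Schwarz inequality and Proposition~\ref{weight}\,(c) yield
\[
|I'(t)|\le8\,\big(\E\,|w|^2\Gamma(W)\big)^{1/2}\cE_W(v)^{1/2}
\le8s\,\|Ww\|\,\cE_W(v)^{1/2}\le4sI(t).
\]
Since $I(0)=\cE_W(g)$, it follows that
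\[
\|M_lv'(t)\|\le\exp\big(2\lambda l^{-\beta}|t|\big)\,\cE_{M_l}(g)^{1/2}.
\]

\emph{Step 2: the choice of $l$.} By Proposition~\ref{weight}\,(a), the last inequality implies
\[
\|Mv'(t)\|\le\exp\big(l+2\lambda l^{-\beta}|t|\big)\,\cE_M(g)^{1/2}
\]
for every $l\ge1$. Put $\alpha=1/(1+\beta)$, so that $2/3\le\alpha<1$. For $t\ne0$ we take $l=\lceil(\lambda|t|)^\alpha\rceil$. The exponent is then at most $1+3(\lambda|t|)^\alpha$. Integrating from $0$ to $t/\lambda$, we obtain
\begin{equation}\label{growth}
\big\|M\big(v(t/\lambda)-g\big)\big\|\le\frac{|t|}{\lambda}\exp\big(1+3|t|^\alpha\big)\,\cE_M(g)^{1/2}
\qquad(t\in\mathbb{R}).
\end{equation}

\emph{Step 3: a kernel with bounded spectrum.} Following Ingham \cite{ing}, we put
\[
K(t)=\prod_{j=1}^\infty\Big(\frac{\sin b_jt}{b_jt}\Big)^2,\qquad b_j=8e\,j^{-1-\beta}.
\]
Every factor lies in $[0,1]$, and those with $j\le(8|t|)^\alpha$ are at most $e^{-2}$. Since $8^\alpha\ge4$, we get
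\begin{equation}\label{decay}
0\le K(t)\le\exp\big(2-8|t|^\alpha\big).
\end{equation}
For $|t|\le1/(8e)$ we have $K(t)\ge1-\frac13\sum_jb_j^2t^2\ge1-\zeta(2)/3>0$. Hence $c_K=\int_{\mathbb{R}}K(t)\,dt\gg1$, uniformly in $\beta$.

Further, $K$ is the characteristic function of a probability measure supported in $|\omega|\le2\sum_jb_j$, and
\[
2\sum_jb_j\le16e\,(1+\beta^{-1})<66/\beta .
\]
By Fourier inversion, $\int_{\mathbb{R}}K(t)\cos(\omega t)\,dt=0$ for $\omega\ge66/\beta$.

We now define
\[
B=\frac1{c_K}\int_{\mathbb{R}}K(t)\,v(t/\lambda)\,dt .
\]
It has no component in an eigenspace of $A$ with eigenvalue greater than $(66\lambda/\beta)^2$. So $B\in\cH(Y)$ by \eqref{Y}. From \eqref{growth} and \eqref{decay} we have
\[
\|M(B-g)\|\ll\lambda^{-1}\cE_M(g)^{1/2}\int_{\mathbb{R}}|t|\,e^{-5|t|^\alpha}dt .
\]
The integral is bounded uniformly for $2/3\le\alpha<1$, and the lemma follows.
\end{proof}

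\section{Proof of Lemma~\ref{keylemma}.}

We apply Lemma~\ref{jackson} to a regularized form of $1/\Phi$, namely
\[
g=\overline{\Phi}/M^2 .
\]
Since $1-\Phi g=R^2/M^2$ and $R\le M$, we have
\begin{equation}\label{first}
\|1-\Phi g\|^2\le\E\,(R^2/M^2).
\end{equation}

Next we estimate $\cE_M(g)$. Any two non-zero vectors $b,b'$ of a Hilbert space satisfy
\[
\left|\frac{b}{|b|^2}-\frac{b'}{|b'|^2}\right|=\frac{|b-b'|}{|b|\,|b'|}.
\]
The function $\overline g$ is the first coordinate of $V_1/|V_1|^2$. Therefore
\begin{align*}
\max\big(M(x),M(y)\big)^2|g(x)-g(y)|^2
&\le\frac{|V_1(x)-V_1(y)|^2}{\min(M(x),M(y))^2}\\
&\le|V_1(x)-V_1(y)|^2\big(M(x)^{-2}+M(y)^{-2}\big).
\end{align*}
By symmetry and Proposition~\ref{weight}\,(b), this gives
\begin{equation}\label{second}
\cE_M(g)\le2\,\E\big(\Gamma(V_1)/M^2\big)\le2\lambda^2\,\E\,(R^2/M^2).
\end{equation}

The function $g$ need not be a polynomial, so we approximate it. Choose polynomials $\pi_n$ in one variable such that $\pi_n(s)\to1/s$ in the $C^1$-norm on $[1,1+\max M^2]$. Put $g_n=\overline\Phi\,\pi_n(M^2)$. Then $g_n$ is a polynomial, and $e_n=g_n-g$ tends to $0$ uniformly. Also
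\[
|e_n(x)-e_n(y)|\le\varepsilon_n\big(|\Phi(x)-\Phi(y)|+|M(x)^2-M(y)^2|\big)
\]
with $\varepsilon_n\to0$. The weight $M$ is bounded, and the polynomials $\Phi$ and $M^2$ have finite energy by \eqref{dirichlet}. Hence $\cE_M(e_n)\to0$, and so $\cE_M(g_n)\to\cE_M(g)$.

Let $B_n\in\cH(Y)$ be given by Lemma~\ref{jackson} for $g_n$. Since $|\Phi|\le M$, we have
\[
\|1-\Phi B_n\|\le\|1-\Phi g_n\|+\|M(g_n-B_n)\| .
\]
Letting $n\to\infty$ and using \eqref{first} and \eqref{second}, we find
\[
\inf_{B\in\cH(Y)}\|1-\Phi B\|^2\ll\E\,(R^2/M^2).
\]
The infimum is attained, because $\cH(Y)$ is finite-dimensional. Since $M^2\ge(\Re P-u)^2+1$, Lemma~\ref{keylemma} is proved.\qed

\section{Completion of the proof of Theorem~\ref{main}.}

Let $\mu_0$ be the measure of Lemma~\ref{exact}. We first show that
\begin{equation}\label{goal}
\big|\E_{\mu_0}e^{i\Re P}-\E\,e^{i\Re P}\big|\ll\eta^2 .
\end{equation}
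For a value of $\beta$ to be chosen below, take
\[
\lambda=\frac{\beta\sqrt{\log Q}}{132}.
\]
Then $Y=Q^{1/4}$ and $(NY)^2\le Q$. By Lemma~\ref{char}, the left-hand side of \eqref{goal} is $O(\E R^2)$. Applying \eqref{parseval} to each $P_r$ in \eqref{R}, we have
\begin{equation}\label{ER}
\E R^2\le\sum_{j\ge1}\frac{(j!)^{2\beta}}{\lambda^{2j}}\sum_{n\le N}|a_n|^2(\Lambda^{*j}*1)(n).
\end{equation}
There is also a trivial bound. Both $\Re P$ and $|P|^2$ lie in $\cH(Q)$, and $|e^{is}-1-is|\le s^2/2$. Hence
\begin{equation}\label{trivial}
\big|\E_{\mu_0}e^{i\Re P}-\E\,e^{i\Re P}\big|\le\|a\|_2^2 .
\end{equation}

\emph{The first term of the minimum in \eqref{eta}.} Take $\beta=1/2$. Chebyshev's estimate gives $\sum_d\Lambda(d)d^{-1-\varepsilon}\ll1/\varepsilon$ for all $\varepsilon>0$. With $\varepsilon=j/\log N$ we obtain
\begin{align*}
\sum_{n\le N}(\Lambda^{*j}*1)(n)
&\le N\sum_{r\le N}\frac{\Lambda^{*j}(r)}{r}\\
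&\le N^{1+\varepsilon}\Big(\sum_d\frac{\Lambda(d)}{d^{1+\varepsilon}}\Big)^j
\le N\Big(\frac{C_0\log N}{j}\Big)^j
\end{align*}
for an absolute constant $C_0$. Since $j!\le j^j$, inequality \eqref{ER} gives
\[
\E R^2\le N\|a\|_\infty^2\sum_{j\ge1}\delta_1^{\,j},\qquad
\delta_1=\frac{C_0\log N}{\lambda^2}\asymp\frac{\log N}{\log Q}.
\]
If $\delta_1\le1/2$, the left-hand side of \eqref{goal} is therefore $O(\delta_1N\|a\|_\infty^2)$. If $\delta_1>1/2$, the same follows from \eqref{trivial}.

\emph{The second term.} Take $\beta=1/(2\log\log N)$, which is at most $1/2$ since $N\ge16$. From $\Lambda*1=\log$ we get $(\Lambda^{*j}*1)(n)\le(\log n)^j$ by induction. Only indices with $2^j\le N$ contribute to \eqref{ER}. These satisfy $j\le(\log N)^2$, and so $(j!)^{2\beta}\le j^{2\beta j}\le e^{2j}$. Thus
\[
\E R^2\le\|a\|_2^2\sum_{j\ge1}\delta_2^{\,j},\qquad
\delta_2=\frac{e^2\log N}{\lambda^2}\asymp\frac{(\log N)(\log\log N)^2}{\log Q}.
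\]
Using \eqref{trivial} when $\delta_2>1/2$, we see that the left-hand side of \eqref{goal} is $O(\delta_2\|a\|_2^2)$. This proves \eqref{goal}.

We may apply \eqref{goal} to $\xi P$ in place of $P$. Hence
\begin{equation}\label{allxi}
\big|\E_{\mu_0}e^{i\Re(\xi P)}-\E\,e^{i\Re(\xi P)}\big|\ll\min\big(1,|\xi|^2\eta^2\big).
\end{equation}
Together with \eqref{exact2}, this gives \eqref{main1}.

It remains to prove \eqref{main2}. For $0<\gamma<2$, scaling and rotation show that
\[
|w|^\gamma=c_\gamma\int_{\mathbb{C}}\frac{1-\cos\Re(\xi w)}{|\xi|^{2+\gamma}}\,d^2\xi\qquad(w\in\mathbb{C})
\]
with a constant $c_\gamma>0$. By \eqref{allxi} we obtain
\[
\big|\E_{\mu_0}|P|^\gamma-\E|P|^\gamma\big|
\ll_\gamma\int_0^\infty\min(1,\tau^2\eta^2)\,\frac{d\tau}{\tau^{1+\gamma}}\ll_\gamma\eta^\gamma .
\]
Finally, $\|a\|_2^2\le\eta^2\log Q$ by \eqref{eta}. So the term $h\,m$ in \eqref{exact2} contributes at most
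\[
Q^{-1}\E|P|^\gamma\le Q^{-1}\|a\|_2^\gamma\le\eta^\gamma .
\]
This proves \eqref{main2}, and with it Theorem~\ref{main}.\qed

\end{document}
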